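\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\ini}{\operatorname{in}}

\begin{document}

\title{A short proof of Conca's theorem on spaces of quadrics of codimension $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conca determined which Artinian quadratic algebras $R$ with $\dim R_2=3$, over an algebraically closed field of characteristic $\neq 2$, have a Gr\"obner basis of quadrics. We give a short proof of his theorem. In suitable coordinates the standard monomials of degree $2$ are the edges of a graph, and it is enough to keep these three edges from forming a triangle.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a field and let $R=K[x_1,\dots,x_n]/I$ be a standard graded algebra with $n=\dim R_1$. One calls $R$ \emph{quadratic} when $I$ is generated in degree $2$, and \emph{Koszul} when the $R$-module $K$ has a linear free resolution. It is \emph{G-quadratic} when the initial ideal $\ini(I)$ is generated in degree $2$ for some basis of $R_1$ and some term order. A \emph{trivial fiber extension} of $R$ is obtained by adjoining variables $u_1,\dots,u_m$, with $m\geq 0$, and the relations $u_iu_j=u_ix_j=0$.

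We take three general facts about Koszul algebras from the literature. A G-quadratic algebra is Koszul, see \cite{F}. So is a complete intersection of quadrics \cite{T}, and so is a trivial fiber extension of a Koszul algebra \cite[Theorem 4]{BF}.

Quadratic algebras with $\dim R_2\leq 2$ are Koszul by work of Backelin \cite{B}, and their Gr\"obner bases were studied by Conca \cite{C1}. Our purpose is to give a simpler proof of Conca's result on the next case \cite[Theorem 1.1]{C2}.

\begin{theorem}[Conca]
\label{main}
Let $R$ be an Artinian quadratic algebra with $\dim R_2=3$ over an algebraically closed field $K$ of characteristic $\neq 2$.
\begin{itemize}
\item[(1)] The algebra $R$ is Koszul, $\dim R_3\leq 1$, and $R_i=0$ for $i>3$. One has $\dim R_3=1$ exactly when $R$ is a trivial fiber extension of a complete intersection $K[x,y,z]/J$ of three quadrics.
\item[(2)] The algebra $R$ fails to be G-quadratic exactly when it is such an extension and $J$ contains no square of a non-zero linear form. In particular, $R_3=0$ implies that $R$ is G-quadratic.
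\end{itemize}
\end{theorem}

The proof in \cite{C2} rests on four sufficient conditions for a quadratic Gr\"obner basis. Each has its own computation of leading terms, and one needs the results of \cite{C1} on codimension $2$. It continues with a lemma on algebras with Hilbert series $1+3s+s^2$ and a division into three cases, the last of which involves equations with ten parameters. The case $n=3$ is quoted from \cite{CRV}. Later D'Al\`i \cite{D} settled the Koszul property for non-Artinian algebras, relying on \ref{main} for the Artinian ones. Ahangari Maleki and \c{S}ega \cite{AS} recovered the Koszul property in a stronger form and in every characteristic, again through an analysis of many cases.

Here a single observation, Lemma \ref{graph}, replaces the four conditions. If it never applies, then all square-zero linear forms share one property, Lemma \ref{rigid}, and two short applications of that property give a contradiction. No result of \cite{C1,C2,CRV} is assumed, but several ideas are Conca's. Taking a square-zero form as the smallest variable of a reverse lexicographic order comes from \cite{C1}. The reduction to Proposition \ref{TH} is that of \cite{C2}, and the square-zero forms $t+az+by$ and $z-\lambda y$ used below already occur in the last case of the proof given there.

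\section{Proof of the main result}

Let $K$ and $R$ be as in \ref{main}, and let $L=\{v\in R_1: vR_1=0\}$. Then $R$ is a trivial fiber extension of $R'=R/(L)$. The algebra $R'$ is quadratic and Artinian, has no socle in degree $1$, and agrees with $R$ in degrees $\geq 2$. A quadratic Gr\"obner basis for $R'$ becomes one for $R$ when the monomials $u_iu_j$ and $u_ix_j$ are added. So in this section we set $V=R_1$ and assume that
\begin{equation}
\label{nosocle}
vV\neq 0 \quad\mbox{for every non-zero } v\in V.
\end{equation}
The case $n=3$ is treated in Section \ref{nets}. The substance of the theorem is:

\begin{proposition}
\label{TH}
If \eqref{nosocle} holds and $n>3$, then $R$ is G-quadratic and $R_3=0$.
\end{proposition}

We need two dimension counts. Let $S$ be an Artinian quadratic algebra with $\dim S_1=m$. Its defining ideal has height $m$ and so needs at least $m$ quadrics. Hence
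\begin{equation}
\label{bound}
\dim S_2\leq \binom{m+1}{2}-m=\binom m2.
\end{equation}
Moreover, fewer than $m$ homogeneous equations in $m$ unknowns have a non-trivial solution in $K$. Hence
\begin{equation}
\label{zero}
\mbox{if } \dim S_2<m, \mbox{ then } u^2=0 \mbox{ for some non-zero } u\in S_1.
\end{equation}

Call a linearly independent sequence $x_1,\dots,x_k$ in $V$, with $k\geq 1$, a \emph{chain} if
$$x_1^2=0 \quad\mbox{and}\quad x_i^2\in (x_1,\dots,x_{i-1}) \mbox{ for } 1<i\leq k.$$
The chain is \emph{complete} if $k=n$.

\begin{lemma}
\label{extend}
Every chain extends to a complete chain.
\end{lemma}

\begin{proof}
Suppose that $m=n-k>0$ and set $S=R/(x_1,\dots,x_k)$. Since $x_1V\neq 0$, we have $\dim S_2\leq 2$. Together with \eqref{bound} this gives $\dim S_2<m$. Take for $x_{k+1}$ a lift of the form provided by \eqref{zero}.
\end{proof}

Given a complete chain, we use it as a system of coordinates, with the degree reverse lexicographic order for which $x_1<\dots<x_n$. In degree $2$ this order is
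$$x_1^2<x_1x_2<\dots<x_1x_n<x_2^2<x_2x_3<\cdots.$$
A monomial is \emph{standard} if it is not in $\ini(I)$, that is, if in $R$ it is not a linear combination of smaller monomials. The standard monomials form a basis of $R$, so three of them have degree $2$. By the chain condition none of these is a square. They are therefore the three edges of a simple graph with vertices $x_1,\dots,x_n$.

\begin{lemma}
\label{graph}
If the three edges of some complete chain do not form a triangle, then $R$ is G-quadratic and $R_3=0$.
\end{lemma}

\begin{proof}
The graph has neither loops nor triangles, so every monomial of degree $3$ is divisible by a non-standard monomial of degree $2$. Hence $\ini(I)$ is generated in degree $2$ and contains all monomials of degree $3$.
\end{proof}

\begin{lemma}
\label{rigid}
Suppose that every complete chain gives a triangle. Then for every non-zero $y\in V$ with $y^2=0$:
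\begin{itemize}
\item[(1)] $\dim yV=2$, and the set $T=\{t\in V: t^2\in yV\}$ spans $V$;
\item[(2)] for $v\in V$, one has $yv=0$ if and only if $vV\subseteq yV$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By \ref{extend} there are complete chains that begin with $y$. In any of them the quadratic monomials divisible by $y$ come first, so the edges at $y$ are a basis of $yV\neq 0$. Thus $y$ is a vertex of the triangle and $\dim yV=2$.

Multiplication now gives a non-zero symmetric bilinear form
$$\beta:V\times V\to R_2/yV\cong K,$$
whose set of isotropic vectors is $T$. Its rank $r$ is at least $2$. Otherwise $\beta(x_i,x_j)=a_ia_j$ for a non-zero $a\in K^n$, and all quadrics of $I$ would vanish at $a$, although $R$ is quadratic and Artinian. Choose an orthogonal basis with $\beta(e_i,e_i)=1$ for $i\leq r$ and $\beta(e_i,e_i)=0$ for $i>r$. The vectors $e_1\pm\sqrt{-1}\,e_i$ for $2\leq i\leq r$ and $e_i$ for $i>r$ are isotropic and span $V$.

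(2) Suppose that $yv=0$ but $vV\not\subseteq yV$. By (1) there is $t\in T$ with $tv\notin yV$. Then $t\notin Ky$ and $v\notin Ky+Kt$, and $v^2\in R_2=yV+Ktv$. So $y,t,v$ is a chain, which we complete. The monomial $tv$ is standard, because all smaller quadratic monomials lie in $yV$. The triangle therefore has vertices $y,t,v$. This is absurd, since $yv=0$ is not standard.

Hence $\{v\in V:yv=0\}$, which has codimension $2$, is contained in the radical $\{v\in V:vV\subseteq yV\}$ of $\beta$, which has codimension $r\geq 2$. The two spaces are equal.
\end{proof}

\begin{proof}[Proof of \ref{TH}]
By \ref{graph} it suffices to derive a contradiction from the hypothesis of \ref{rigid}. Using \eqref{zero}, choose a non-zero $y\in V$ with $y^2=0$. The space $A=\{v\in V:yv=0\}$ has dimension $n-2\geq 2$, so there is $z\in A\setminus Ky$. By \ref{rigid}(2) we have $zV\subseteq yV$.

We claim that $z^2=0$. Suppose not. By \ref{rigid}(1) the products $ty$ with $t\in T$ span the plane $yV$, so we can choose $t\in T$ such that
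\begin{equation}
\label{basis}
z^2,\ ty \quad\mbox{is a basis of } yV.
\end{equation}
For $a\in K$ the element $(t+az)^2=t^2+2atz+a^2z^2$ lies in $yV$, and its $z^2$-coordinate is a monic quadratic polynomial in $a$. Let $a$ be a root, so that $(t+az)^2=c\,ty$ with $c\in K$. Then $w=t+az-\frac c2y$ satisfies
$$w^2=0 \quad\mbox{and}\quad wy=ty\neq 0.$$
By \ref{rigid}, $wV$ is a plane different from $yV$, and so $wV\cap yV=Kty$. This line contains $wz$, hence $w(z-dy)=0$ for some $d\in K$. Applying \ref{rigid}(2) to $w$ we get
$$z^2=(z-dy)z\in wV\cap yV=Kty,$$
which contradicts \eqref{basis} and proves the claim.

Now let $U$ be a complement of $A$ in $V$. Multiplication by $y$ and by $z$ are linear maps $U\to yV$, and the first is bijective. As $K$ is algebraically closed, there are $\lambda\in K$ and a non-zero $u\in U$ with $zu=\lambda yu$. The non-zero form $z-\lambda y$ has square zero and annihilates $u$. By \ref{rigid}(2),
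$$uV\subseteq (z-\lambda y)V\subseteq yV.$$
By \ref{rigid}(2) again, $u\in A$. This contradicts $A\cap U=0$.
\end{proof}

\begin{example}
\label{ex}
The graph does depend on the chain. Consider the algebra
$$K[y,t,w,z]/(y^2,\ t^2,\ w^2,\ yz,\ tz,\ wz,\ z^2+ty+wy),$$
one of the examples in \cite{C2}. The chain $y,t,w,z$ gives the triangle $yt,yw,tw$. For $v=z+y+\frac12 w$ one has $v^2=-ty$, and the chain $t,v,z,w$ gives the path $wt,tv,vz$.
\end{example}

\section{Nets of conics}
\label{nets}

Let $C=K[x,y,z]/J$ be a complete intersection of three quadrics. It is Gorenstein with Hilbert series $(1+s)^3$, and so it satisfies \eqref{nosocle}. The next statement is known, see \cite[Sect.~6.1]{CRV} and, for the obstruction, \cite[Sect.~6]{ERT}. Chains give a quick proof.

\begin{proposition}
\label{ci}
A trivial fiber extension $R$ of $C$ is G-quadratic if and only if $J$ contains the square of a non-zero linear form.
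\end{proposition}

\begin{proof}
A non-zero linear form with square zero in $C$ extends to a complete chain $x_1,x_2,x_3$ by \ref{extend}. Then $\ini(J)\supseteq(x_1^2,x_2^2,x_3^2)$, and equality holds because the Hilbert series agree. So $C$ is G-quadratic, and hence so is $R$.

Conversely, suppose that the ideal $I$ of $R$ has a quadratic initial ideal for some coordinates and some term order. Let $v$ be the smallest variable with $vR_1\neq 0$. Its image in $C$ is non-zero. Since $R$ is Artinian, a power of $v$ lies in $\ini(I)$, and therefore $v^2$ does. Every quadratic monomial smaller than $v^2$ involves a variable smaller than $v$, and so is zero in $R$. Thus $v^2=0$ in $R$, and also in $C$.
\end{proof}

\begin{proof}[Proof of \ref{main}]
Let $R'=R/(L)$ be as in Section 2. By \eqref{bound}, $\dim R'_1\geq 3$. If $R$ is a trivial fiber extension of some $C$ as above, then $R'\cong C$, because $C$ satisfies \eqref{nosocle}.

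If $\dim R'_1>3$, then $R$ is therefore not such an extension. By \ref{TH} it has $R_3=0$ and is G-quadratic, hence Koszul.

If $\dim R'_1=3$, then $R'$ is Artinian and defined by $6-3=3$ quadrics, so it is a complete intersection. Hence $R$ is Koszul, $\dim R_3=1$, and $R_i=0$ for $i>3$. Assertion (2) in this case is \ref{ci}.
\end{proof}

\section{Final remarks}

The following remarks are not needed for the proof.

\begin{itemize}
\item[(1)] Let $R$ be Artinian and quadratic with $\dim R_2\leq 2$, over an algebraically closed field of any characteristic. A complete chain exists by \eqref{bound} and \eqref{zero}, and its graph has at most two edges. So $R$ is G-quadratic and $R_3=0$. This recovers the Artinian case of the codimension $2$ theorem of \cite{C1}.

\item[(2)] The hypothesis on the characteristic was used only to span $V$ by isotropic vectors and to define $w$ in the proof of \ref{TH}. It cannot be dropped: in characteristic $2$ the equations of \ref{ex} define an algebra $R$ with $R_3=0$ that is not G-quadratic.

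To see this, let $R^\circ$ be the algebra obtained by replacing the last equation with $z^2$. Identify $R$ and $R^\circ$ in degrees $1$ and $2$ through the bases $y,t,w,z$ and $yt,yw,tw$. The two products of linear forms $u,v$ then differ by $\zeta(u)\zeta(v)\omega$, where $\zeta$ is the coefficient of $z$ and $\omega=ty+wy$. Suppose that $R$ has a quadratic initial ideal, and let $v$ be the smallest variable with $\zeta(v)\neq 0$. Since $v^2=\zeta(v)^2\omega$ is not standard, $\omega$ lies in the span of the smaller quadratic monomials, and these have the same values in $R$ and $R^\circ$. The two algebras therefore have the same standard monomials of degree $2$. As $R^\circ_3\neq 0$, some cubic monomial has only standard quadratic divisors. It is then standard for $R$, which contradicts $R_3=0$.
\end{itemize}

\end{document}
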